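# Error accumulation in Clifford circuits: polynomial-time algorithms and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Sanders expressed the probability that the error in a quantum circuit exceeds a threshold $\delta$ through hitting times of a coupled Markov chain. For Clifford circuits on $n$ qubits, their formulae involve $2^{\Theta(n^2)}$ states. We show that, from a stabilizer state, these probabilities can be computed to any relative accuracy in randomized polynomial time, however small they are. This holds for every trace distance threshold $\delta<\sqrt3/2$, for random and nonrandom circuits, and for arbitrary gate- and time-dependent Clifford errors. The constant is optimal: from $\delta=\sqrt3/2$ onwards it is NP-hard even to decide whether the probability is zero. For nonrandom circuits with independent one-qubit errors, a second algorithm covers every fixed $\delta<1$, and neither of these two restrictions can be dropped. Exact evaluation is #P-hard. Finally, we use the algorithms to determine how many gates can safely be applied.

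## 1 Introduction

A quantum computation is useful only while its state stays close to the intended one. It is therefore important to know how likely a circuit is to exceed a given error tolerance. Ma and Sanders [1] studied this question by coupling a faultless and a faulty computation. Writing $D_t$ for the distance between the two after $t$ gates, their Propositions 1 and 2 give matrix formulae for

$$\mathbb E[D_t],\qquad \mathbb P[D_t>\delta],\qquad \mathbb P\Big[\max_{s\le t}D_s>\delta\Big]. \tag{1}$$

For the Clifford group these matrices have $2^{\Theta(n^2)}$ rows, also after the reduction to stabilizer states discussed in [1]. The cheaper bound in their Lemma 2 is one-sided and still requires a linear system of that size.

Other methods answer parts of the question. Average fidelities have been derived for several ensembles of random circuits [2]. Stabilizer simulation [3] generates one trajectory in polynomial time, but needs about $1/p$ trajectories to observe an event of probability $p$. Splitting [4,5] and stratification by the number of faults [6] are effective for the related problem of estimating small logical failure rates, but come without a worst-case polynomial guarantee. On the negative side, Ye [7] reduces an NP-hard problem to calculating the distribution of the number of propagated bit flips. We know of no earlier polynomial-time relative approximation of the quantities in (1), nor of a classification of the thresholds that permit one.

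This article provides both. A *fully polynomial randomized approximation scheme* (FPRAS) returns a value within a factor $1\pm\varepsilon$ of the answer with probability at least $3/4$, in time polynomial in the input length and $1/\varepsilon$. For both probabilities in (1) and fixed $\delta$, we prove the following.

| Gates and errors | $0\le\delta<\sqrt3/2$ | $\sqrt3/2\le\delta<1$ |
|---|---|---|
| Nonrandom gates, one-qubit errors | FPRAS | FPRAS |
| Nonrandom gates, general errors | FPRAS | NP-hard to approximate, even with two-qubit errors |
| Random gates, general errors | FPRAS | NP-hard to approximate, even with one-qubit errors |

The expectation in (1) has an FPRAS in all three cases. We never assume that the noise is weak.

Two structural facts drive the algorithms. First, the condition that two stabilizer states have squared overlap at least $1/2$ is linear in polynomially many binary features of those states. Second, a random one-qubit error that disturbs a stabilizer shared by all trajectories makes the average state more mixed by a constant factor. The sampling tools that exploit the first fact are adapted from earlier work. Branching and thinning weighted states is a particle filtering technique [8]. Sampling according to a greedy packing of spanning sets comes from graph and code sparsification [9,10,11]. Repeated compression of a weighted feature set has recently been used to approximate total variation distances [12].

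Our setting is narrower than that in which the formulae of [1] are valid. We require Clifford gates and errors, stabilizer initial states, and distributions that do not depend on the current quantum state. The polynomials are of high degree, except in the case of Remark 1, and we report no numerical experiments.

Section 2 describes the model. Section 3 contains the two algorithms and the hardness results, and Section 4 applies the algorithms to the choice of circuit length. Section 5 lists open problems.

## 2 Model and coupled Markov chain

### 2.1 Gates and errors

Let $\mathcal C_n$ be the Clifford group modulo phases. We write $\mathsf X,\mathsf Z,\mathsf H$ for the Pauli and Hadamard matrices, and $|0\rangle$ for the all-zero state. Clifford gates and stabilizer states are stored as tableaux, so products, inverses and overlaps take polynomial time [3].

At step $s=1,\dots,t$, a gate $U_s\in\mathcal C_n$ is followed by an error $\Lambda_s\in\mathcal C_n$. The pairs $(U_s,\Lambda_s)$ are independent across steps. The input lists, for each $s$, at most $L$ possible pairs together with their rational probabilities. The error may thus depend on the gate and on time. The circuit is *nonrandom* if every $U_s$ is deterministic.

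A uniformly random Clifford gate followed by a gate-independent error also has a short description of this kind. By the Bruhat decomposition [13], the gate is distributed as an independent product $bwb'$. Here $b,b'$ are uniform on a group of order $2^{n^2+2n}$, and $w$ is a signed permutation with probability proportional to $2^{\operatorname{length}(w)}$. Factor $b,b'$ along a composition series, and $w$ into minimal coset representatives. This gives $O(n^2)$ independent error-free steps with at most $2n$ outcomes each.

### 2.2 Dynamics of error accumulation

Given $X_0,Y_0\in\mathcal C_n$, put

$$X_s=U_sX_{s-1},\qquad Y_s=\Lambda_sU_sY_{s-1}.$$

The faultless and faulty states are $|\psi_s\rangle=X_s|0\rangle$ and $|\Psi_s\rangle=Y_s|0\rangle$. The process $Z_s=(X_s,Y_s)$ is the coupled Markov chain of [1].

### 2.3 Distance measures

For $C\in\mathcal C_n$ let $F(C)=|\langle0|C|0\rangle|^2$. The squared overlap and the trace distance at time $s$ are

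$$F_s=F(X_s^{-1}Y_s),\qquad D_s=\sqrt{1-F_s}.$$

For pure states every Schatten distance is a constant multiple of $D_s$, so our results transfer to those distances. Since $D_0$ is known, both probabilities in (1) reduce to

$$p_\delta(S)=\mathbb P\Big[\max_{s\in S}D_s>\delta\Big],\qquad \emptyset\ne S\subseteq\{1,\dots,t\}.$$

The value of $F$ is zero or a power of $1/2$; see (7). For $0\le\delta<1$ it follows that

$$D_s>\delta\iff F_s<2^{-k},\qquad\text{where } k=\Big\lfloor\log_2\frac1{1-\delta^2}\Big\rfloor. \tag{2}$$

In particular, $k=0$ for $\delta<1/\sqrt2$, and $k=1$ for $1/\sqrt2\le\delta<\sqrt3/2$. In these two cases the threshold condition can be linearized, as we prove in Appendix A.

**Lemma 1 (Linearization).** *Let $k\in\{0,1\}$. There are a polynomial-time computable map $\Phi$ from $\mathcal C_n^2$ to subspaces of $\mathbb F_2^m$, and subspaces $\mathcal H_W\subseteq\mathbb F_2^m$, such that for all $x,y,W\in\mathcal C_n$,*

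$$F(x^{-1}Wy)\ge2^{-k}\iff\Phi(x,y)\subseteq\mathcal H_W.$$

*Here $m=O(n^4)$ if $k=0$, and $m=O(n^{10})$ if $k=1$.*

Note that $\Phi(x,y)\neq\{0\}$, because some $W$ makes the overlap zero.

## 3 Error accumulation

### 3.1 The case of random circuits

We begin with the general model, which includes nonrandom circuits. The following example shows why direct simulation is insufficient.

*Example 1.* Start from $|0\rangle$ and apply $\mathsf H$ to qubit 1. For $j=1,\dots,n-1$, apply a CNOT gate from qubit $j$ to qubit $j+1$ with probability $1/2$. Finally, let a $\mathsf Z$ error hit qubit $n$ with probability $1/2$. The error has an effect only if every CNOT was applied, so $\mathbb P[D_t>\delta]=2^{-n}$ for all $\delta<1$. Conditioning on the number of faults gains only a factor of two.

Instead, we propagate a short list of weighted states $(z,w)$, called *particles*. The procedure has an integer parameter $\kappa\ge1$.

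**Algorithm 1.** Start with the particle $(Z_0,1)$ and with $\hat p=0$. For $s=1,\dots,t$:

1. *Branch.* Replace each particle by its successors under the possible values of $(U_s,\Lambda_s)$, multiplying its weight by their probabilities.
2. *Collect.* If $s\in S$, remove every particle whose distance exceeds $\delta$, and add its weight to $\hat p$.
3. *Label.* Set $\mathcal V_1=\mathcal V_2=\dots=\{0\}$. Process the particles in order of nonincreasing weight. Give $(z,w)$ the least label $j$ for which $\Phi(z)\not\subseteq\mathcal V_j$, and replace $\mathcal V_j$ by $\mathcal V_j+\Phi(z)$.
4. *Thin.* Independently keep each particle with probability $\min\{1,\kappa/j\}$, where $j$ is its label. Divide the weight of a kept particle by this probability.

Return $\hat p$. To estimate $\mathbb E[D_t]$, take $\delta=0$ and $S=\{t\}$, and add weight times distance in step 2.

*Results.* The relative variance of this estimator has a bound that does not involve the quantity being estimated.

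**Proposition 1 (Error accumulation in random circuits).** *Let $p$ be either $\mathbb E[D_t]$ or $p_\delta(S)$ with $\delta<\sqrt3/2$. Algorithm 1 satisfies*

$$\mathbb E[\hat p]=p,\qquad \operatorname{Var}[\hat p]\le\big((1+\sqrt2/\kappa)^t-1\big)p^2. \tag{3}$$

*The expected number $K_s$ of particles after round $s$ satisfies*

$$K_s\le4m\kappa\ln(2m\kappa L). \tag{4}$$

*Consequently, $p$ has an FPRAS.*

*Proof of (3).* Consider first $p=p_\delta(S)$, and define

$$h_s(z)=\mathbb P[D_u>\delta\text{ for some }u\in S,\ u>s\mid Z_s=z].$$

Let $(z_i,w_i)$ be the particles labelled in round $s$, with labels $j_i$. We claim that

$$j_i\,w_i\,h_s(z_i)\le\sum_l w_l\,h_s(z_l). \tag{5}$$

Fix all gates and errors after time $s$. If $Z_s=(x,y)$, then $F_u=F(x^{-1}W_uy)$ for $u>s$, where $W_u$ does not depend on $(x,y)$. Say that $z$ *fails* if, under this fixed future, it exceeds the threshold at a later time in $S$. By Lemma 1, $z$ fails exactly when $\Phi(z)$ is not contained in the subspace

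$$\mathcal H=\bigcap_{u\in S,\,u>s}\mathcal H_{W_u}.$$

Suppose that $z_i$ fails, and let $j<j_i$. By construction, $\Phi(z_i)$ lies in the sum of the spaces $\Phi(z_l)$ of earlier particles with label $j$. One of these spaces is therefore not contained in $\mathcal H$. The corresponding particle fails and has weight at least $w_i$. Counting $z_i$ itself, we have found $j_i$ failing particles of weight at least $w_i$, so

$$j_iw_i\mathbf 1[z_i\text{ fails}]\le\sum_lw_l\mathbf 1[z_l\text{ fails}].$$

The future has the same distribution for every particle. Averaging over it proves (5).

Let $R_s$ be the value of $\hat p+\sum w\,h_s(z)$ after round $s$, where the sum runs over the current particles. Then $R_0=p$, and $R_t$ is the output. By the Markov property, this expression equals $R_{s-1}$ just before the thinning in round $s$. Thinning is unbiased, so $(R_s)$ is a martingale. By independence and (5), its conditional variance in round $s$ is at most

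$$\sum_i\big(w_ih_s(z_i)\big)^2\frac{j_i}{\kappa}\le\frac1\kappa\Big(\sum_iw_ih_s(z_i)\Big)^2\le\frac{R_{s-1}^2}{\kappa}.$$

Hence $\mathbb E[R_t^2]\le(1+1/\kappa)^tp^2$.

For $p=\mathbb E[D_t]$, use $\tilde h_s(z)=\mathbb E[D_t\mid Z_s=z]$ for $s<t$, and $\tilde h_t=0$. Nonzero distances lie in $[1/\sqrt2,1]$, so $h_s/\sqrt2\le\tilde h_s\le h_s$. Thus $\tilde h_s$ satisfies (5) with an extra factor $\sqrt2$ on the right, and the same argument gives (3).

*Proof of (4).* Each use of label $j$ increases $\dim\mathcal V_j$, so every label is used at most $m$ times. If $N$ particles are labelled, the expected number kept is at most $m\kappa\sum_{j\le N}1/j$. Jensen's inequality gives

$$K_s\le m\kappa\big(1+\ln(1+LK_{s-1})\big).$$

Put $\ell=\ln(2m\kappa L)\ge\ln2$. If $K_{s-1}\le4m\kappa\ell$, the bracket is at most $1+\ell+\ln(4\ell)\le4\ell$. Since $K_0=1$, induction proves (4).

Finally, choose $\kappa=\lceil24t/\varepsilon^2\rceil$ for $\varepsilon\le1$. Then $\operatorname{Var}[\hat p]\le\varepsilon^2p^2/8$, so the relative error exceeds $\varepsilon$ with probability at most $1/8$. Abort if the total number of kept particles exceeds $8t$ times the bound (4). This also has probability at most $1/8$. Every weight is a product of at most $t$ input probabilities and $t$ ratios $j/\kappa$, so all numbers have polynomial length. ∎

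**Remark 1.** For nonrandom circuits with $\delta<1/\sqrt2$, Lemma 1 is not needed. Merge particles with the same faulty state before labelling. Under a fixed future containing a time in $S$, at most one particle avoids failure, because unitaries are injective. Hence (5) holds if the $i$-th heaviest particle receives the label $\max\{1,i-1\}$. We may then take $m=2$, so that $O(t\varepsilon^{-2}\log(2tL/\varepsilon))$ particles suffice on average, *independently of $n$*.

If all errors are Pauli operators and $\psi_0=\Psi_0$, then $D_s\in\{0,1\}$. In that case Proposition 1 already covers every $\delta<1$.

### 3.2 The case of nonrandom circuits

Suppose now that the gates are nonrandom and that each $\Lambda_s$ acts on one specified qubit, with an arbitrary distribution on the 24 elements of $\mathcal C_1$. The gates may still act on all qubits. Independent errors on several qubits after one gate are written as consecutive steps, with the intermediate times left out of $S$.

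*Results.* Under these assumptions the restriction on $\delta$ disappears.

**Proposition 2 (Error accumulation in nonrandom circuits).** *For nonrandom circuits with one-qubit errors, $p_\delta(S)$ has an FPRAS for every fixed $\delta<1$. With $k$ as in (2), its running time is $t^{O(k+1)}2^{O((k+1)^2)}$ times a polynomial in the input length and $1/\varepsilon$.*

We will divide the trajectories into two classes. The first is described by a Markov chain of polynomial size. In the second, exceeding the threshold is likely, so sampling is accurate. We may assume that $t=\max S$.

Let $\lambda_s$ be a most likely value of $\Lambda_s$, and put

$$V_s=\lambda_sU_s\cdots\lambda_1U_1,\qquad E_s=V_s^{-1}\Lambda_s\lambda_s^{-1}V_s,\qquad|\chi_s\rangle=E_s\cdots E_1|\Psi_0\rangle.$$

Then $|\Psi_s\rangle=V_s|\chi_s\rangle$. The $E_s$ are independent Clifford conjugates of one-qubit gates, and $\mathbb P[E_s=I]\ge1/24$.

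With $\theta=23/24$, we can therefore write $E_s=G_s^{b_s}$. Here $b_s$ is a Bernoulli variable with mean $\theta$, and $\mathbb P[G_s=g]=\mathbb P[E_s=g]/\theta$ for $g\ne I$, with the remaining mass on $I$. All $G_s$ and $b_s$ are independent.

Let $\mathcal N_0$ be the group of signed Pauli operators that fix $|\Psi_0\rangle$, and define

$$\mathcal N_s=\{P\in\mathcal N_{s-1}:PG_s=G_sP\}.$$

Call $s$ a *drop* if $\mathcal N_s\ne\mathcal N_{s-1}$. Let $\Pi_s$ project onto the subspace fixed by $\mathcal N_s$. By induction, $|\chi_s\rangle$ lies in that subspace for every choice of the bits $b_1,\dots,b_s$.

**Lemma 2 (Mixing at drops).** *Fix $G_1,\dots,G_t$, and let $\rho_s$ be the average of $|\chi_s\rangle\langle\chi_s|$ over the bits. If there are at least $r$ drops, then in operator norm*

$$\|\rho_t\|\le\big(1-\tfrac12\theta(1-\theta)\big)^r. \tag{6}$$

*Proof of (6).* We have $\rho_s=(1-\theta)\rho_{s-1}+\theta G_s\rho_{s-1}G_s^\dagger$, so the norm never increases. Let $s$ be a drop, and abbreviate $G=G_s$ and $\Pi=\Pi_{s-1}$. Choose $P\in\mathcal N_{s-1}$ that does not commute with $G$. Since $P\Pi=\Pi P=\Pi$,

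$$\Pi G\Pi=\Pi\,\frac{G+PGP}2\,\Pi.$$

After a Clifford change of basis, $G$ acts on a single qubit as a gate $g$. On that qubit $P$ acts as a Pauli matrix $\sigma$ with $g\sigma g^\dagger\ne\sigma$. The middle factor becomes $(g+\sigma g\sigma)/2$, which is the diagonal part of $g$ in the eigenbasis of $\sigma$.

If $g\sigma g^\dagger=-\sigma$, this diagonal part is zero. Otherwise $g$ maps the eigenbasis of $\sigma$ to that of another Pauli matrix, and both diagonal entries have modulus $1/\sqrt2$. In either case $\|\Pi G\Pi\|\le1/\sqrt2$.

Put $J=\big(\sqrt{1-\theta}\,\Pi\ \ \sqrt\theta\,G\Pi\big)$. From $\rho_{s-1}\le\|\rho_{s-1}\|\Pi$ we obtain $\rho_s\le\|\rho_{s-1}\|JJ^\dagger$. Bounding the four blocks of $J^\dagger J$ by their norms gives

$$\|JJ^\dagger\|=\|J^\dagger J\|\le\left\|\begin{pmatrix}1-\theta&c\\c&\theta\end{pmatrix}\right\|,\qquad c^2=\tfrac12\theta(1-\theta).$$

This matrix has trace $1$ and determinant $c^2>0$. Its smaller eigenvalue is thus at least $c^2$, and its larger one is at most $1-c^2$. Each drop therefore contributes the factor in (6). ∎

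*Proof of Proposition 2.* Let $r=35(k+1)$. Let $\mathcal O$ be the event that at least $r$ drops occur, and let $\mathcal B=\{\max_{s\in S}D_s>\delta\}$. The event $\mathcal O$ depends only on the $G_s$, and $F_t$ is the squared overlap of $|\chi_t\rangle$ with the deterministic state $V_t^{-1}|\psi_t\rangle$. Since $(1-23/1152)^{35}<1/2$, Lemma 2 gives $\mathbb E[F_t\mid\mathcal O]\le2^{-k-1}$ whenever $\mathbb P[\mathcal O]>0$. By Markov's inequality and (2),

$$\mathbb P[\mathcal B\mid\mathcal O]\ge\tfrac12.$$

Next, define a Markov chain driven by the pairs $(G_s,b_s)$. Before the $r$-th drop it records $\mathcal N_s$, the state $|\chi_s\rangle$ up to phase, the number of drops, and whether the threshold has been exceeded at a time in $S$. At the $r$-th drop it enters an absorbing state.

We count its reachable states. The group $\mathcal N_s$ is determined by the times of the drops and the values of $G$ at those times, which leaves at most $(24t)^r$ possibilities. Each drop has index at most four. Indeed, in the basis where $G_s$ acts on one qubit, it commutes with every Pauli operator that is trivial on that qubit.

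The stabilizer group of $|\chi_s\rangle$ is thus generated by $\mathcal N_s$ and at most $2r$ further elements. Modulo $\mathcal N_s$, these lie in the Pauli group of at most $2r$ encoded qubits. This leaves $2^{O(r^2)}$ possibilities for $|\chi_s\rangle$. The chain therefore has at most $(24t)^r2^{O(r^2)}$ reachable states at each time, and they can be listed by forward search.

Matrix multiplication on this chain, as in [1], gives $\mathbb P[\mathcal B\setminus\mathcal O]$ and $\mathbb P[\mathcal O]$ exactly. If $\mathbb P[\mathcal O]=0$, we are done. Otherwise, compute by backward recursion the probability $\eta_s(\omega)$ of absorption by time $t$ from state $\omega$ at time $s$. Multiply the probability of each pair $(G_s,b_s)$ leading from $\omega$ to $\omega'$ by $\eta_s(\omega')/\eta_{s-1}(\omega)$. The ratios telescope, so this samples the whole sequence conditionally on $\mathcal O$.

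Simulate $\lceil4/\varepsilon^2\rceil$ such sequences. Since $\mathbb P[\mathcal B\mid\mathcal O]\ge1/2$, Chebyshev's inequality shows that the observed frequency of $\mathcal B$ has relative error at most $\varepsilon$ with probability at least $3/4$. Substituting it in

$$p_\delta(S)=\mathbb P[\mathcal B\setminus\mathcal O]+\mathbb P[\mathcal O]\,\mathbb P[\mathcal B\mid\mathcal O]$$

completes the proof. ∎

### 3.3 Limitations of any method

One case of (1) has an elementary exact answer. For nonrandom circuits with $\psi_0=\Psi_0$ and $\delta<1/\sqrt2$, staying within the threshold means that every error fixes the faultless state. Hence

$$\mathbb P\Big[\max_{s\le t}D_s>\delta\Big]=1-\prod_{s=1}^t\mathbb P\big[\Lambda_s|\psi_s\rangle\propto|\psi_s\rangle\big].$$

*Results.* Exact evaluation is otherwise hard in general, and Propositions 1 and 2 cannot be extended to the remaining entries of the table in Section 1.

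**Proposition 3 (Hardness).** *Fix $\delta\in[0,1)$.*

*(i) If $\delta\ge\sqrt3/2$, then for either probability in (1) it is NP-hard to decide whether it is positive. This holds for nonrandom circuits with errors on at most two qubits, and for random circuits with one-qubit errors. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm approximates these probabilities within any factor.*

*(ii) Exact evaluation of $\mathbb P[\max_{s\le t}D_s>\delta]$ is #P-hard for random circuits. If $\delta\ge1/\sqrt2$, it is also #P-hard for nonrandom circuits.*

*(iii) Exact evaluation of $\mathbb P[D_t>\delta]$ and of $\mathbb E[D_t]$ is #P-hard, even for nonrandom circuits with one-qubit Pauli errors.*

We use the NP-hardness of 3-SAT, and the #P-hardness of counting satisfying assignments of 3-CNF formulae and perfect matchings of graphs [14].

*Proof of (i).* Take a 3-CNF formula with $v$ variables, $c$ clauses and $N$ satisfying assignments. Introduce a control bit, one bit per variable, and one bit per clause. Consider the following CNOT operations, where each *optional* one is applied independently with probability $1/2$.

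1. Apply an optional CNOT from the control to each variable bit.
2. For each literal of each clause, apply an optional CNOT from its variable bit to the clause bit. If the literal is negated, put a compulsory CNOT from the control to the variable bit before and after it.
3. Repeat step 1 with fresh randomness.
4. Apply a compulsory CNOT from the control to each clause bit.

This sequence fixes the zero string and maps $(1,0,\dots,0)$ to a random string $(1,a)$. Step 1 creates a uniform assignment. Given that assignment, step 2 makes the clause bits independent: they are uniform for satisfied clauses and zero for the others. Step 3 makes the variable bits uniform and independent of the clause bits, and step 4 complements the clause bits. Therefore

$$q:=\mathbb P[a=0]=N\,2^{-2v-c}.$$

To obtain a nonrandom circuit, treat the compulsory operations as gates and the optional ones as errors following identity gates. To obtain a random circuit, treat all of them as error-free gates. In both versions, start from $|0\rangle$, prepend an error $\mathsf H$ on the control, and append an error $K\in\mathcal C_1$ on the control.

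The faultless state is always $|0\rangle$. After the first step and before the last, the faulty state has the form $(|0,0\rangle+|1,a'\rangle)/\sqrt2$, so $D_s=1/\sqrt2$. At the end,

$$F_t=\tfrac12\big|\langle0|K|0\rangle+\langle0|K|1\rangle\,\mathbf 1[a=0]\big|^2.$$

For $K=\mathsf H\mathsf Z$, this gives $D_t=1$ if $a=0$, and $D_t=\sqrt3/2$ otherwise. If $\delta\ge\sqrt3/2$, both probabilities in (1) equal $q$, which is positive exactly when the formula is satisfiable.

*Proof of (ii).* The value of $q$ determines $N$, which settles $\delta\ge\sqrt3/2$. For $1/\sqrt2\le\delta<\sqrt3/2$, take $K=\mathsf H$. Then $D_t=0$ if $a=0$, and $D_t=\sqrt3/2$ otherwise, so the probability is $1-q$.

For random circuits and $\delta<1/\sqrt2$, make the initial $\mathsf H$ a gate as well. Replace $K$ by successive $\mathsf Z$ errors on all qubits other than the control. These have no effect if $a=0$. Otherwise the first qubit with $a_j=1$ makes the two states orthogonal. The probability is again $1-q$.

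*Proof of (iii).* Given a graph with $v$ vertices and $e$ edges, use one qubit per vertex. Start from $|0\rangle$, and flip every qubit by an $\mathsf X$ error of probability one. For each edge, place an $\mathsf X$ error of probability $\xi/(1+\xi)$ on the control between two identical CNOT gates along that edge. When this error occurs, it flips both endpoints. Thus $D_t\in\{0,1\}$ and

$$1-\mathbb E[D_t]=1-\mathbb P[D_t>\delta]=(1+\xi)^{-e}\sum_A\xi^{|A|},$$

where $A$ runs over the edge sets in which every vertex has odd degree. The coefficients of the sum are at most $2^e$, so they can be read off from its value at $\xi=2^{-e-1}$. The coefficient of $\xi^{v/2}$ is the number of perfect matchings. ∎

**Remark 2.** Part (i) does not rely on strong noise. If the first or the last error is omitted, then $D_s\le1/\sqrt2$ throughout. The reduction therefore still works when every error occurs with an arbitrarily small fixed positive probability.

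## 4 Choosing the number of gates

Consider a circuit of length $\tau$ with $D_0\le\delta$, and write $p(t)=\mathbb P[\max_{s\le t}D_s>\delta]$. Following [1], the number of gates that can be applied at risk level $\gamma$ is

$$t^\star_{\delta,\gamma}=\max\{t\le\tau:p(t)\le\gamma\}.$$

The bound derived from Lemma 2 of [1] is an upper bound on this number, so it cannot certify that a circuit length is safe. Our algorithms give a two-sided guarantee.

**Lemma 3 (Safe circuit length).** *Under the assumptions of Proposition 1 or 2, and for $0<\varepsilon<1/2$, one can compute $\hat t$ such that, with probability at least $1-\zeta$,*

$$t^\star_{\delta,(1-2\varepsilon)\gamma}\le\hat t\le t^\star_{\delta,\gamma}.$$

*The running time is polynomial in the input length, $1/\varepsilon$ and $\log(1/\zeta)$. It depends on $\gamma$ only through its number of digits.*

*Proof.* Medians of $O(\log(2\tau/\zeta))$ runs give estimates $\hat p(t)$ that are all within a factor $1\pm\varepsilon$ of $p(t)$, with probability at least $1-\zeta$. Let $\hat t$ be the largest $t$ with $\hat p(t)\le(1-\varepsilon)\gamma$. Then $p(\hat t)\le\gamma$. Every $t$ with $p(t)\le(1-2\varepsilon)\gamma$ passes the test, because $(1+\varepsilon)(1-2\varepsilon)\le1-\varepsilon$. ∎

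## 5 Conclusion

For Clifford circuits started from stabilizer states, the error probabilities of Ma and Sanders can be approximated in polynomial time for all thresholds below $\sqrt3/2$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, this range is the largest possible in the general model. For nonrandom circuits with one-qubit errors, every fixed threshold is tractable. Three questions remain open.

– Can the dimension $O(n^{10})$ in Lemma 1 be reduced, and can the algorithms be made deterministic?

– Can the exponent of $t$ in Proposition 2 be made independent of $\delta$?

– For which circuits with measurements and decoders does an analogue of Lemma 1 hold?

## A Linearization of the threshold condition

We prove Lemma 1 in three steps. The first recalls the binary description of Clifford gates due to Dehaene and De Moor [15].

*Conjugation acts linearly on features.* Write each element of the Pauli group uniquely as $P=\mathrm i^{d}(-1)^e\mathsf X^a\mathsf Z^b$, with $d,e\in\{0,1\}$ and $v=(a,b)\in\mathbb F_2^{2n}$. Define the binary vectors

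$$\alpha(P)=(1,d,v),\qquad\beta(P)=\big(e,\ \alpha(P)\otimes\alpha(P)\big).$$

Suppose that conjugation by $C$ maps the $j$-th of the operators $\mathsf X_1,\dots,\mathsf X_n,\mathsf Z_1,\dots,\mathsf Z_n$ to $\mathrm i^{d^{(j)}}(-1)^{e^{(j)}}\mathsf X^{a^{(j)}}\mathsf Z^{b^{(j)}}$. Then $CPC^\dagger$ has binary part $\sum_jv_j(a^{(j)},b^{(j)})$, and its phase is $\mathrm i$ to the power

$$d+\sum_jv_jd^{(j)}+2\Big(e+\sum_jv_je^{(j)}+\sum_{j<l}v_jv_l\,b^{(j)}\cdot a^{(l)}\Big).$$

The two lowest binary digits of a sum of bits are their first and second elementary symmetric polynomials modulo two. The new $d$ is therefore linear in $(d,v)$, and the new $e$ is the old $e$ plus a polynomial of degree at most two in $(d,v)$. Hence there are binary matrices $A_C$ and $B_C$, computable in polynomial time, such that for all $P$,

$$\alpha(CPC^\dagger)=A_C\,\alpha(P),\qquad\beta(CPC^\dagger)=B_C\,\beta(P).$$

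They have $O(n^2)$ and $O(n^4)$ entries, respectively.

*Equations for the overlap.* Put $g_i=C\mathsf Z_iC^\dagger$ and $\tilde g_j=C^\dagger\mathsf Z_jC$, and let $e_i$ and $f_j$ be their respective $e$-bits. Let $M_{ij}=1$ if $g_i$ anticommutes with $\mathsf Z_j$, and $M_{ij}=0$ otherwise. The $\mathsf X$-part of $g_i$ is row $i$ of $M$, and that of $\tilde g_j$ is column $j$.

The projector onto $C|0\rangle$ is the average of the group generated by the $g_i$. Only the diagonal elements of this group contribute to $F(C)$. They form a subgroup of order $2^{n-\operatorname{rank}M}$ on which the sign is a character. Therefore

$$F(C)=\begin{cases}2^{-\operatorname{rank}M}&\text{if all diagonal elements have sign }+,\\0&\text{otherwise.}\end{cases} \tag{7}$$

Since $F(C)=F(C^\dagger)$, the same holds for the group generated by the $\tilde g_j$.

In particular, $F(C)=1$ exactly when all $M_{ij}$ and $e_i$ vanish. We claim that $F(C)\ge1/2$ exactly when the following equations hold over $\mathbb F_2$ for all indices:

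$$M_{ij}\,M_{i'j'}\,(1+M_{ij'})=0, \tag{8}$$

$$M_{i'j}\,(1+M_{ij})\,e_i=0, \tag{9}$$

$$M_{ij}\,M_{i'j}\,(e_i+e_{i'})=0, \tag{10}$$

$$(1+M_{ij})\,e_i\,f_j=0. \tag{11}$$

Equation (8) says that the support of $M$ is a rectangle, that is, $\operatorname{rank}M\le1$. By (7) this is necessary, so two cases remain.

Suppose that $M=0$. Then (9) and (10) hold, and $F(C)\in\{0,1\}$. If $F(C)=1$, all $e_i$ vanish and (11) holds. If $F(C)=0$, applying (7) to both groups gives some $e_i=1$ and some $f_j=1$, so (11) fails.

Suppose that $M=ca^{\mathrm T}$ with $c,a\ne0$. The diagonal subgroup is generated by the $g_i$ with $c_i=0$ and the products $g_ig_{i'}$ with $c_i=c_{i'}=1$. The former have sign $(-1)^{e_i}$. For the latter, $g_i$ is Hermitian and $g_i|0\rangle=\mathrm i^{d_i}(-1)^{e_i}|a\rangle$, where $d_i$ is the $d$-bit of $g_i$. The sign of the product is thus

$$\langle0|g_ig_{i'}|0\rangle=\mathrm i^{\,d_{i'}-d_i}(-1)^{e_i+e_{i'}}.$$

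This number is real, so $d_i=d_{i'}$. By (7), $F(C)=1/2$ is therefore equivalent to (9) and (10).

When $F(C)=1/2$, equation (11) holds as well. Indeed, $M_{ij}=0$ implies $c_i=0$ or $a_j=0$. Then $g_i$ or $\tilde g_j$ is diagonal and must have sign $+$, so $e_if_j=0$. This proves the claim.

*Separating $W$ from $(x,y)$.* Let $C=x^{-1}Wy$. For any vector $u$,

$$u^{\mathrm T}\beta(g_i)=\big(B_{x^{-1}}^{\mathrm T}u\big)^{\mathrm T}\,B_W\;\beta(y\mathsf Z_iy^\dagger).$$

Thus $e_i$ and $e_i+e_{i'}$ are linear forms in the entries of $B_W$, with coefficients computable from $(x,y)$. In the same way, $f_j$ is a linear form in the entries of $B_{W^{-1}}$. Likewise $M_{ij}$ and $1+M_{ij}$ are linear forms in the entries of $A_W$, where the constant comes from the first coordinate of $\alpha$.

Regard these matrices as vectors. Each left-hand side in (8)–(11) is then a linear form in

$$\omega(W)=A_W^{\otimes3}\ \oplus\ \big(A_W^{\otimes2}\otimes B_W\big)\ \oplus\ \big(A_W\otimes B_W\otimes B_{W^{-1}}\big),$$

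which has $m=O(n^{10})$ coordinates. Let $\Phi(x,y)$ be the span of the coefficient vectors of these $O(n^4)$ forms, and let $\mathcal H_W=\omega(W)^\perp$. All the equations hold exactly when $\Phi(x,y)\subseteq\mathcal H_W$, which proves the case $k=1$.

For $k=0$, use the forms $M_{ij}$ and $e_i$ with $\omega(W)=A_W\oplus B_W$, which has $O(n^4)$ coordinates. ∎
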